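\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\load}{\mathrm{load}}

\title{Online Rent Minimization Under Unit-Size Jobs:\\ A 4-Competitive Algorithm and a Separation from Machine Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Rent Minimization, jobs with deadlines arrive over time, machines are rented for periods of length $T$, and the cost is the number of rents. For unit-size jobs, the optimal competitive ratio was known to lie between $e$ and $6$. The upper bound is due to Sun, Yang and Zhang (2023), and the lower bound is inherited from Online Machine Minimization, where it is tight. We improve both bounds. We give a deterministic polynomial-time $4$-competitive algorithm, and we prove a lower bound of $2.92$ that also holds for randomized algorithms. Renting is therefore strictly harder than Machine Minimization, which answers a question of Sun et al. If one additional rent per period is allowed, the upper bound drops to $3.592$. When a rent takes $\lambda$ time units to become active, we improve the ratio from $6(\lambda+1)$ to $\lambda+4$, which is optimal up to an additive $3$ for $T>\lambda$.
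\end{abstract}

\section{Introduction}

\emph{Machine Minimization} asks how many machines are needed to run every job between its release time and its deadline. A machine, once paid for, is available forever. In \emph{Rent Minimization}, introduced by Saha~\cite{Saha}, a payment provides a machine for only $T$ time units, and we count the payments. The same problem arises from the \emph{Calibration} model of Bender et al.~\cite{Bender} when the number of machines is unlimited. We study the online version, in which a job is unknown until it is released.

\paragraph{What is known for unit-size jobs?}
With arbitrary processing times, no constant competitive ratio is possible~\cite{Saha}. With unit-size jobs, Online Machine Minimization is well understood: $\lceil e\cdot\OPT\rceil$ machines suffice, and the factor $e$ is optimal (Devanur et al.~\cite{Devanur}; see also Bansal, Kimbrel and Pruhs~\cite{BKP}). For Online Rent Minimization, Chen and Zhang~\cite{CZ} obtained the ratio $3e+7$, and Sun, Yang and Zhang~\cite{SYZ} reduced it to $6$. To our knowledge, $e$ and $6$ have remained the best bounds. Our first result improves the algorithm.

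\begin{theorem}\label{thm:main}
Online Rent Minimization under unit-size jobs has a deterministic polynomial-time algorithm with $\ALG\le 4\cdot\OPT$.
\end{theorem}

The natural target is the ratio $e$, and Sun et al.\ ask whether renting is strictly harder than Machine Minimization. We show that it is. The \emph{span} of an instance is $D=\max_j d_j-\min_j r_j$, where $r_j$ and $d_j$ are the release times and deadlines.

\begin{theorem}\label{thm:lower}
Let $c_0=2\big/\big(\frac{73}{90e}+2\ln2-1\big)>2.92$, let $c<c_0$, and let $T$ be sufficiently large. No online algorithm, even a randomized one against an oblivious adversary, satisfies $\E[\ALG]\le c\cdot\OPT+C$ for a constant $C$. This holds even if $C$ may depend on $T$ and all instances have span at most $2T$.
\end{theorem}

The hard instances are heavily loaded, in the sense that $\OPT$ is much larger than $D/T$. For such instances we can go below $4$.

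\begin{theorem}\label{thm:heavy}
Let $\kappa<3.592$ be the solution of $\kappa\ln\kappa=\kappa+1$. There is a deterministic online algorithm with $\ALG\le\kappa\cdot\OPT+\lceil D/T\rceil$.
\end{theorem}

We do not determine the optimal ratio. Our results place it in $[2.92,4]$.

\paragraph{Our techniques.}
As in~\cite{SYZ}, an offline computation tells the online algorithm when to rent. There, each rent of an offline oracle triggers a fixed batch of six machines. We instead give each offline rent a \emph{price} that grows with time. The price is $0$ while the start of the rent is more than $T$ away, $1$ when the start is within $T$, and $4$ once the rent has started. Our total number of rents up to time $t$ is the least price of a fractional solution for the jobs seen so far, rounded up. Each rounded value becomes a constraint in all later linear programs. This is a Chv\'atal--Gomory cut~\cite{Chvatal}, and it keeps rounding errors from accumulating. The bound $4\cdot\OPT$ is then immediate, and the work lies in proving feasibility.

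For feasibility, we spread each job over time at a rate inversely proportional to the time remaining, an idea of Devanur et al.~\cite{Devanur}. The new difficulty is that machines expire. We handle it by pairing each moment at which we need machines with a suitably distributed random earlier moment.

The lower bound exploits expiration. We interrupt the harmonic instance of~\cite{Devanur} and release a second group of jobs just as the algorithm's machines expire. The offline solution rents slightly later and uses the same machines for both groups.

\paragraph{Extension to the model with delay.}
Chen and Zhang~\cite{CZ} also let a rent take $\lambda$ time units to become active, and they show that the ratio must then grow linearly in $\lambda$. The best previous ratio is $6(\lambda+1)$~\cite{SYZ}. Changing one price in our algorithm gives the optimal leading coefficient.

\begin{theorem}\label{thm:delay}
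With delay $\lambda$, there is a deterministic $(\lambda+4)$-competitive algorithm that runs in time polynomial in $\lambda$ and the input length. If $T>\lambda$, no algorithm has ratio below $\lambda+1$.
\end{theorem}

\paragraph{Other related works.}
For offline calibration with unit-size jobs, Bender et al.~\cite{Bender} give an exact algorithm for one machine and a $2$-approximation for several machines; see~\cite{Revisit} for later progress. Fineman and Sheridan~\cite{FS} treat general processing times. Our algorithms do not need an exact offline solver.

\section{Preliminaries}

\paragraph{Online Rent Minimization.}
The input is a set $\J$ of $n$ unit-size jobs and an integer $T\ge1$. Job $j$ has integers $0\le r_j<d_j$, becomes known at time $r_j$, and needs one machine for one \emph{slot} $[t,t+1)$ inside its \emph{window} $[r_j,d_j)$. A rent that starts at an integer time $s$ supplies one machine during $[s,s+T)$. We write $\OPT$ for the least number of rents that can serve $\J$. For real $t$, let $J_t=\{j\in\J:r_j\le t\}$.

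With an integer delay $\lambda\ge0$, a rent starting at $s$ must be ordered by time $s-\lambda$. As in~\cite{CZ,SYZ}, we then assume $d_j-r_j\ge\lambda+1$. Our upper bounds hold even against an optimum that has no delay. We keep $\lambda$ in the notation of Sections~\ref{sec:frame} and~\ref{sec:charge}, but it is nonzero only in Section~\ref{sec:delay}.

\paragraph{Notations on Rent Set.}
A \emph{fractional rent set} is a finitely supported vector $z=(z_s)_{s\in\mathbb Z}$ with $z\ge0$, where $z_s$ is the amount of rents starting at $s$. For real $t,a,b$ define
\[
N_z(t)=\sum_{s\le t}z_s,\qquad A_z(a,b)=\sum_s z_s\,\big|[s,s+T)\cap[a,b)\big|.
\]
We call $A_z(a,b)$ the number of \emph{active units} in $[a,b)$. We write $x^+=\max\{x,0\}$.

\paragraph{Feasibility of Rent Set.}
For a job set $J$, let $J(a,b)$ consist of its jobs whose windows lie in $[a,b)$. We call $z$ \emph{feasible} for $J$ if $A_z(a,b)\ge|J(a,b)|$ for all integers $a<b$. The inequality then holds for real $a$ too, since $J(a,b)=J(\lceil a\rceil,b)$.

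\begin{lemma}[\cite{Bender,SYZ}]\label{lem:edf}
An integral rent set can serve $J$ if and only if it is feasible for $J$. In that case Earliest Deadline First (EDF) meets every deadline.
\end{lemma}

EDF uses only released jobs and currently active machines. It therefore remains to choose the rents online.

\section{Price-based Online Algorithm Framework}\label{sec:frame}

Fix parameters $\beta,\delta>0$ and $0<L\le T$. The \emph{price} of $z$ at time $t$ is
\[
\Phi_t(z)=\beta\,N_z(t)+\delta\,N_z(t+L).
\]
It is nondecreasing in $t$ and never exceeds $(\beta+\delta)\sum_s z_s$. We describe an algorithm by the number $X(t)$ of its rents that start at or before $t$. Its number of active units in $[r,d)$ is
\[
C_X(r,d)=\int_r^d\big(X(t)-X(t-T)\big)\,dt .
\]
The feasibility proofs use only the following property of $X$.

\begin{definition}\label{def:follow}
A nondecreasing function $X$ \emph{follows} $\Phi$ if there is a piecewise constant family $(z^t)_{t\in\mathbb R}$ of fractional rent sets such that $z^t$ is feasible for $J_{t-\lambda}$ and
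\[
X(t)-X(t')\ge\Phi_t(z^t)-\Phi_{t'}(z^t)\qquad\text{for all }t'\le t .
\]
\end{definition}

When $\beta$, $\delta$ and $L$ are integers, an integer-valued $X$ with this property can be computed online.

\begin{center}
\fbox{\parbox{0.92\linewidth}{
\textbf{Algorithm 1.} Set $X(t)=0$ for $t<\lambda$. For $t=\lambda,\lambda+1,\dots$, do the following at time $t-\lambda$.
\begin{enumerate}
\item Find an optimal solution $z^t$ of the linear program
\[
\mathrm{LP}_t:\quad\min\big\{\Phi_t(z):\ z\text{ feasible for }J_{t-\lambda},\ \ \Phi_{t'}(z)\ge X(t')\text{ for all integers }t'<t\big\}.
\]
\item Set $X(t)=\lceil\Phi_t(z^t)\rceil$, and order $X(t)-X(t-1)$ rents that start at $t$.
\item Fill the current slot by EDF.
\end{enumerate}}}
\end{center}

The program has finitely many distinct columns and nontrivial constraints, so its minimum is attained whenever it has a solution. We put $z^t=0$ for $t<\lambda$, and extend $X$ and $z^t$ to real $t$ by rounding $t$ down.

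\begin{lemma}\label{lem:cost}
If $\beta,\delta,L$ are integers, then Algorithm~1 is well defined, $X$ follows $\Phi$, and at most $(\beta+\delta)\OPT$ rents are made.
\end{lemma}
\begin{proof}
Let $z^*$ be an optimal integral rent set for $\J$. We show by induction that $X(t)\le\Phi_t(z^*)$. If this holds before $t$, then $z^*$ satisfies the constraints of $\mathrm{LP}_t$, so $\Phi_t(z^t)\le\Phi_t(z^*)$. The right side is an integer, so the inequality survives rounding up. In particular, $X(t)\le(\beta+\delta)\OPT$.

For integers $t'<t$ we have $X(t')\le\Phi_{t'}(z^t)\le\Phi_t(z^t)\le X(t)$. This gives monotonicity and the inequality of Definition~\ref{def:follow}. Both extend to real times, because $X(t)$ and $\Phi_t$ depend only on $\lfloor t\rfloor$.
\end{proof}

\section{The Charging Lemma}\label{sec:charge}

Suppose that $X$ follows $\Phi$, and fix integers $r<d$ with $\J(r,d)\neq\varnothing$. We want to show $C_X(r,d)\ge|\J(r,d)|$. In this section we express both sides through the solutions $z^t$, so that they can be compared one rent at a time.

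We measure time backwards from $d$. Choose a parameter $K>1$ and put
\[
\alpha=1/\ln K,\qquad U=d-r-\lambda\ge1,\qquad \ell=\min\{U,L\}.
\]
For $u\in(0,\ell]$ define
\[
b(u)=\begin{cases}Ku&\text{if }u<\ell/K,\\ U&\text{otherwise,}\end{cases}
\qquad
h(u)=\begin{cases}0&\text{if }u<\min\{1,\ell\}/K,\\ \alpha/u&\text{otherwise.}\end{cases}
\]
At time $d-u$, we count the known jobs released from time $d-\lambda-b(u)$ onwards, each with weight $h(u)$.

\begin{lemma}[Upper bound of job numbers]\label{lem:jobs}
$\displaystyle|\J(r,d)|\le\int_0^\ell h(u)\,A_{z^{d-u}}\big(d-\lambda-b(u),\,d\big)\,du$.
\end{lemma}
\begin{proof}
For $j\in\J(r,d)$ let $w_j=d-\lambda-r_j\in[1,U]$. Say that $j$ is \emph{counted at} $u$ if $u\le w_j\le b(u)$. Such a job belongs to $J_{d-u-\lambda}$, and its window lies in $[d-\lambda-b(u),d)$. By feasibility of $z^{d-u}$, at most $A_{z^{d-u}}(d-\lambda-b(u),d)$ jobs are counted at $u$.

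Now fix $j$, let $w=\min\{w_j,\ell\}$, and take $u\in[w/K,w]$. If $u\ge\ell/K$, then $b(u)=U\ge w_j$. Otherwise $w<\ell$, so $w=w_j$ and $b(u)=Ku\ge w_j$. Thus $j$ is counted throughout $[w/K,w]$. Since $w\ge\min\{1,\ell\}$, the integral of $h$ over this interval is $\alpha\ln K=1$.
\end{proof}

To account for expired machines, we pair time $d-u$ with the earlier time $d-\lambda-T-\eta_u$, where $\eta_u$ is random. A family $(\eta_u)_{0<u\le\ell}$ of random variables with values in $[U-\ell,U]$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\int_0^\ell\Pr[\eta_u>x]\,du\le U-x\qquad\text{for all }x\in[U-\ell,U].
\end{equation}

\begin{lemma}[Lower bound of active units]\label{lem:units}
For an admissible family,
\[
C_X(r,d)\ge\int_0^\ell\Big(X(d-u)-\E\,X(d-\lambda-T-\eta_u)\Big)\,du .
\]
\end{lemma}
\begin{proof}
Let $a_0=\min\{d-r,T\}\ge\ell$. For $0\le a\le a_0$ put $F(a)=\int_{d-a}^dX-\int_{r-T}^{r-T+a}X$. Then $F(a_0)=C_X(r,d)$. Moreover, $F$ is nondecreasing, because $d-a\ge r-T+a$. Hence
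\[
C_X(r,d)\ge F(\ell)=\int_0^\ell X(d-u)\,du-\int_{U-\ell}^UX(d-\lambda-T-x)\,dx .
\]
Condition~\eqref{eq:adm} says that, for $u$ uniform on $(0,\ell]$, the variable $\eta_u$ is stochastically dominated by the uniform distribution on $[U-\ell,U]$. The function $x\mapsto X(d-\lambda-T-x)$ is nonincreasing. So the last integral is at most $\int_0^\ell\E\,X(d-\lambda-T-\eta_u)\,du$.
\end{proof}

For a rent that starts at $d-\sigma$, where $\sigma\ge1$ is an integer, define
\begin{align*}
\load(u,\sigma)&=h(u)\,\big|[\sigma-T,\sigma]\cap[0,\lambda+b(u)]\big|,\\
\pay(u,\sigma)&=\beta\,\one[\sigma\ge u]\Pr[\eta_u>\sigma-\lambda-T]+\delta\Pr[\eta_u>\sigma-\lambda-T+L].
\end{align*}

\begin{lemma}[Charging]\label{lem:charge}
For an admissible family,
\[
C_X(r,d)-|\J(r,d)|\ge\int_0^\ell\sum_{\sigma\ge1}z^{d-u}_{d-\sigma}\big(\pay(u,\sigma)-\load(u,\sigma)\big)\,du .
\]
\end{lemma}
\begin{proof}
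The integrand in Lemma~\ref{lem:jobs} equals $\sum_{\sigma\ge1}z^{d-u}_{d-\sigma}\load(u,\sigma)$. For the integrand in Lemma~\ref{lem:units}, put $t=d-u$ and $t'=d-\lambda-T-\eta_u\le t$. By Definition~\ref{def:follow},
\[
X(t)-X(t')\ge\sum_s z^t_s\big(\beta\,\one[t'<s\le t]+\delta\,\one[t'+L<s\le t+L]\big).
\]
Discard the nonnegative terms with $s\ge d$. For $s=d-\sigma<d$, the condition $s\le t+L$ holds automatically, since $u\le L$. The expected coefficient of $z^t_s$ is therefore $\pay(u,\sigma)$.
\end{proof}

We will specify $\eta_u$ by its tail on $[U-\ell,U]$. Any nonincreasing, right-continuous function from this interval to $[0,1]$ that vanishes at $U$ is such a tail. Note that $\Pr[\eta_u>x]=1$ for $x<U-\ell$. Our tails are built from
\[
g_u(x)=\frac{(b(u)-x)^+}{Ku},
\]
which takes values in $[0,1]$ on $[U-\ell,U]$ and vanishes for $x\ge U$. It is unchanged when $u,x,U,\ell$ are scaled by a common factor.

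\begin{fact}\label{fact:g}
\begin{enumerate}
\item[(a)] If $U=\ell=1$, then for $0<x\le1$ and $1/K\le a\le1$,
\[
\int_0^ag_u(x)\,du=\frac{1-x+x\ln x+(1-x)\ln(Ka)}{K}.
\]
\item[(b)] If $U>\ell$, let $g^0_u$ be the function obtained by replacing $U$ with $\ell$. Then $g_u\ge g^0_u$, and for $0\le x\le U$,
\[
\int_0^\ell\big(g_u(x)-g^0_u(x)\big)\,du=\frac{\ln K}{K}\big(U-\max\{x,\ell\}\big).
\]
\end{enumerate}
\end{fact}
\begin{proof}
In (a), the integrand is $0$ below $x/K$, is $1-x/(Ku)$ on $[x/K,1/K]$, and is $(1-x)/(Ku)$ above $1/K$. In (b), it is $0$ below $\ell/K$ and $(U-\max\{x,\ell\})/(Ku)$ from there on.
\end{proof}

\section{The 4-competitive Online Algorithm}\label{sec:four}

We run Algorithm~1 with $\lambda=0$ and
\[
\beta=3,\qquad\delta=1,\qquad L=T.
\]
For the analysis, let $K\in(4.5,4.6)$ solve $K=3\ln K$. Then $\alpha K=3$ and $\alpha<2/3$.

\begin{lemma}\label{lem:eta}
For $L=T$ and this value of $K$, there is an admissible family such that, for all $u\in(0,\ell]$:
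\begin{enumerate}
\item[(i)] $\Pr[\eta_u>x]\ge\alpha$ for every $x<u$;
\item[(ii)] $3\Pr[\eta_u>x]\ge\frac\alpha u\min\{T,\,b(u),\,(b(u)-x)^+\}$ for every real $x$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:cost} bounds the cost by $4\cdot\OPT$. For feasibility, fix $r<d$ as in Section~\ref{sec:charge} and take the family from Lemma~\ref{lem:eta}. If $\sigma<u$, then (i) gives
\[
\load(u,\sigma)\le h(u)\sigma\le\alpha\le\Pr[\eta_u>\sigma]=\pay(u,\sigma).
\]
If $\sigma\ge u$, then (ii) with $x=\sigma-T$ gives
\[
\load(u,\sigma)\le\tfrac\alpha u\min\{T,b(u),(b(u)-x)^+\}\le3\Pr[\eta_u>x]\le\pay(u,\sigma).
\]
Lemma~\ref{lem:charge} now yields $C_X(r,d)\ge|\J(r,d)|$, so EDF succeeds by Lemma~\ref{lem:edf}. The running time is bounded in Section~\ref{sec:time}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:eta}}

Give $\eta_u$ the tail
\[
p_u(x)=\max\big\{\alpha\,\one[x<u],\ g_u(x)\big\}\qquad(U-\ell\le x\le U).
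\]
Property (i) is immediate. For $x\ge U-\ell$, property (ii) follows from $3g_u(x)=\frac\alpha u(b(u)-x)^+$. For $x<U-\ell$ the probability is $1$, so it suffices to show
\begin{equation}\label{eq:mass}
\tfrac\alpha u\min\{T,b(u)\}\le3 .
\end{equation}
If $u<\ell/K$, then $b(u)=Ku$. Otherwise $\min\{T,b(u)\}=\ell\le Ku$. In both cases~\eqref{eq:mass} follows from $\alpha K=3$.

It remains to verify~\eqref{eq:adm}. First suppose $U=\ell$, and rescale so that $U=1$.
\begin{itemize}
\item Case 1: $x\le1/4$. For $u\ge(1-x)/3$ we have $g_u(x)\le3/K=\alpha$, and so $p_u(x)\le2/3$. Using $p_u(x)\le1$ elsewhere,
\[
\int_0^1p_u(x)\,du\le\frac23+\frac{1-x}9\le1-x .
\]
\item Case 2: $x>1/4$. For $u>x$ we have $g_u(x)\le(1-x)/(Kx)\le\alpha$, and so $p_u(x)=\alpha$. Since $x>1/K$, Fact~\ref{fact:g}(a) applies with $a=x$. Together with $\ln x\le x-1$, it gives
\[
\int_0^1p_u(x)\,du=\alpha(1-x)+\frac{(1-x)\ln K+(1-x+\ln x)}K\le\Big(\alpha+\frac13\Big)(1-x)\le1-x .
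\]
\end{itemize}
Now suppose $U>\ell$. Define $p^0_u$ like $p_u$, with $g^0_u$ in place of $g_u$. It vanishes for $x\ge\ell$, and the cases above show that $\int_0^\ell p^0_u(x)\,du\le(\ell-x)^+$. Since $p_u\le p^0_u+g_u-g^0_u$, Fact~\ref{fact:g}(b) gives
\[
\int_0^\ell p_u(x)\,du\le(\ell-x)^++\tfrac13\big(U-\max\{x,\ell\}\big)\le U-x. \tag*{\qed}
\]

\subsection{A Remark on Running Time}\label{sec:time}

In $\mathrm{LP}_t$, we need feasibility constraints only for intervals that run from a release time to a deadline. Since $\Phi_{t'}(z)$ is monotone in $t'$, we need the constraint $\Phi_{t'}(z)\ge X(t')$ only when $X$ increases at $t'$. This happens at most $(\beta+\delta)n$ times, because $\OPT\le n$.

Call $s$ a \emph{breakpoint} if it is $r_j$, $d_j$, $r_j-T$ or $d_j-T$ for a known job, or if it is $t'$, $t'+1$, $t'+T$ or $t'+T+1$, where $t'$ is $t$ or a time at which $X$ increased. Between consecutive breakpoints, the column of $z_s$ (including its objective coefficient) is an affine function of the integer $s$. It is thus a convex combination of two breakpoint columns. Beyond the extreme breakpoints, the column is constant. So the breakpoint variables suffice, and $\mathrm{LP}_t$ has polynomial size.

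With the jobs and constraints fixed, the optimal value is nondecreasing in $t$. It is constant once $t$ exceeds all known deadlines and is more than $T$ past the last increase. Binary search therefore finds the next increase of $X$, and we repeat the search after each release or increase. The total time is polynomial in $\beta$ and the input length.

\section{Online Rent Minimization with Delay}\label{sec:delay}

We run Algorithm~1 with $\beta=\lambda+3$, $\delta=1$ and $L=T$.

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
Lemma~\ref{lem:cost} and Section~\ref{sec:time} give the cost and the running time. For feasibility we again use Lemma~\ref{lem:eta}, whose proof does not involve $\lambda$. There are three ranges of $\sigma$.
\begin{itemize}
\item If $\sigma<u$, then $\load(u,\sigma)\le\alpha\le\Pr[\eta_u>\sigma-\lambda]=\pay(u,\sigma)$ by (i).
\item If $\sigma\ge T+\lambda$, put $x=\sigma-\lambda-T\ge0$. Then $\load(u,\sigma)\le\frac\alpha u\min\{T,(b(u)-x)^+\}\le\pay(u,\sigma)$ by (ii).
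\item If $u\le\sigma<T+\lambda$, then $\pay(u,\sigma)\ge\lambda+3$, because $\eta_u\ge0$. By~\eqref{eq:mass}, we also have $\load(u,\sigma)\le h(u)\min\{T,\lambda+b(u)\}\le\lambda h(u)+3$.
\end{itemize}
Here $\ell$ is an integer. For integer $i$ and $u\in(i-1,i]$, we have $z^{d-u}=z^{d-i}$, and $\sigma\ge u$ is equivalent to $\sigma\ge i$. Lemma~\ref{lem:charge} therefore gives
\[
C_X(r,d)-|\J(r,d)|\ge\lambda\sum_{i=1}^{\ell}\Big(\sum_{\sigma=i}^{T+\lambda-1}z^{d-i}_{d-\sigma}\Big)\int_{i-1}^i\big(1-h(u)\big)\,du .
\]
For $i=1$ the integral is $1-\alpha\ln K=0$. For $i\ge2$ it is positive, since $h(u)\le\alpha$. This proves feasibility.

For the lower bound, release $M(\lambda+1)$ jobs at time $\lambda$ with deadline $2\lambda+1$. If $T>\lambda$, then $M$ machines ordered at time $0$ serve them all. A competitive algorithm orders a number of machines before time $\lambda$ that is bounded independently of $M$. Every later machine can process at most one of the jobs. So the algorithm needs $M(\lambda+1)-O(1)$ rents as $M\to\infty$.
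\end{proof}

\section{A Better Ratio under Heavy Load}\label{sec:heavy}

We now prove Theorem~\ref{thm:heavy}, using prices that are not integers. Let $\lambda=0$ and $K=\kappa\in(3.59,3.592)$, so that $\alpha=K/(K+1)$. Choose
\[
\beta=\alpha K,\qquad\delta=\alpha,\qquad L=\alpha T,\qquad\gamma=T-L=L/K .
\]
Then $\beta+\delta=K$ and $\beta/L=\delta/\gamma=K/T$. For real $t$, define
\[
Y(t)=\min\{\Phi_t(z):z\text{ feasible for }J_t\}.
\]
The function $Y$ is nondecreasing and at most $\kappa\cdot\OPT$. It follows $\Phi$, because a minimizer at time $t$ is a candidate at every earlier time.

\begin{lemma}\label{lem:heavy}
$C_Y(r,d)\ge|\J(r,d)|$ for all integers $r<d$.
\end{lemma}
\begin{proof}
We may assume $\J(r,d)\ne\varnothing$ and use the notation of Section~\ref{sec:charge}. Call $u$ \emph{special} if $L/K\le u<\min\{U,T\}/K$. Special values exist only if $U>L$. For special $u$, let $\eta_u$ be uniform on $[U-\gamma,U]$. For all other $u$, give $\eta_u$ the tail
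\[
p_u(x)=\max\big\{\one[x<u-\gamma],\ g_u(x)\big\}\qquad(U-\ell\le x\le U).
\]
By Lemma~\ref{lem:charge}, it suffices to show that $\pay\ge\load$ and that the family is admissible.

\smallskip\noindent\emph{Comparing pay and load.}
We always have $\eta_u\ge u-\gamma$ almost surely. So if $\sigma<u$, then $\pay(u,\sigma)=\delta\Pr[\eta_u>\sigma-\gamma]=\alpha\ge\load(u,\sigma)$.

Let $\sigma\ge u$ and $x=\sigma-T$. If $u$ is not special, then either $b(u)=Ku$, or $b(u)=U$ and $\min\{U,T\}\le Ku$. Hence $\load(u,\sigma)\le\beta$. Also $\load(u,\sigma)\le\frac\alpha u(b(u)-x)^+=\beta g_u(x)$. Use the first bound for $x<U-\ell$ and the second otherwise. This gives $\load(u,\sigma)\le\beta\Pr[\eta_u>x]\le\pay(u,\sigma)$.

If $u$ is special, put $y=(U-x)^+$. Since $h(u)\le\alpha K/L=K/T$, we have $\load(u,\sigma)\le\frac KT\min\{T,y\}$. On the other hand, $\gamma\le L$ gives
\begin{align*}
\pay(u,\sigma)&=\beta\min\Big\{1,\frac y\gamma\Big\}+\delta\min\Big\{1,\frac{(y-L)^+}\gamma\Big\}\\
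&\ge\frac KT\Big(\min\{L,y\}+\min\{\gamma,(y-L)^+\}\Big)=\frac KT\min\{T,y\}.
\end{align*}

\smallskip\noindent\emph{Admissibility when $U\le L$.}
Here $U=\ell$ and $\gamma\ge U/K$. Rescale so that $U=1$. The case $x=0$ is trivial, so let $x>0$. For $u\le x+1/K$ we have $p_u(x)=g_u(x)$. If $x+1/K\ge1$, Fact~\ref{fact:g}(a) bounds the integral in~\eqref{eq:adm} by $(1-x)(1+\ln K)/K\le1-x$. Otherwise $x<3/4$. We then apply Fact~\ref{fact:g}(a) with $a=x+1/K$ and bound $p_u$ by $1$ above $a$:
\[
\int_0^1p_u(x)\,du\le1-x+\frac xK\big(\psi(x)-1+\ln x\big),\qquad\text{where }\psi(x)=(1-x)\frac{\ln(1+Kx)}x .
\]
We claim that $\psi(x)\le1-\ln x$ on $(0,3/4]$. The function $\psi(x)=(1-x)\int_0^K\frac{d\theta}{1+\theta x}$ is a product of two nonnegative, decreasing, convex functions, so it is decreasing and convex on $[0,1]$. We have $\psi(0)=K<3.6$ and $\psi(1/2)<\ln2.8<1.1$. On $(0,1/2]$, convexity gives $\psi(x)\le3.6-5x\le1-\ln x$, since the minimum of $1-\ln x+5x$ is $2+\ln5>3.6$. On $[1/2,3/4]$, we have $\psi(x)<1.1<1-\ln x$. This proves the claim.

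\smallskip\noindent\emph{Admissibility when $U>L$.}
Now $\ell=L$. The special values of $u$ have measure $\min\{U-L,\gamma\}/K$, and each has tail $\min\{1,(U-x)/\gamma\}$. Their total contribution to~\eqref{eq:adm} is at most $(U-\max\{x,L\})/K$. For the other values, we compare with the case $U=L$ through Fact~\ref{fact:g}(b), as in the proof of Lemma~\ref{lem:eta}. Altogether,
\[
\int_0^\ell\Pr[\eta_u>x]\,du\le(L-x)^++\frac{1+\ln K}K\big(U-\max\{x,L\}\big)\le U-x. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
For integer $t$, let $X(t)=\lfloor\int_t^{t+1}Y\rfloor$. This value is known at time $t$, because no job is released strictly between $t$ and $t+1$. Rent $X(t)-X(t-1)$ machines at time $t$. In addition, rent one \emph{spare} machine whenever the current slot lies in some job's window and no spare is active. The total cost is at most $\kappa\cdot\OPT+\lceil D/T\rceil$.

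In a slot $t$ that lies in some window, the number of active machines is at least
\[
X(t)-X(t-T)+1\ge C_Y(t,t+1).
\]
By Lemma~\ref{lem:heavy}, the feasibility inequality holds for every interval made of such slots. Any other interval can be split at the slots that lie in no window, without cutting a window. Lemma~\ref{lem:edf} completes the proof.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Suppose that an algorithm satisfies $\E[\ALG]\le c\cdot\OPT+C$ with $0<c<c_0$. Our instances have two phases, each with a common deadline. The first phase forces the algorithm to rent at a certain rate. The possibility of a second phase will prevent it from keeping up that rate.

The second phase is based on the functions
\[
W(x)=(1-\sqrt x)^2,\qquad y(x)=\frac{W(x)}{1-W(x)}\qquad(0<x\le1).
\]
We also write $f(y)=y+e^{-1-y}$, which is increasing for $y\ge0$.

\begin{lemma}\label{lem:W}
For $x,x'\in(0,1]$ we have $W(x)-W(x')\le y(x)\,x'$. Moreover, $\int_0^1f(y(x))\,dx\le2/c_0$.
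\end{lemma}
\begin{proof}
Write $W=W(x)$ and $y=y(x)$. The minimum of $(1-\xi)^2+y\xi^2$ over $\xi$ is $y/(1+y)=W$. Taking $\xi=\sqrt{x'}$ proves the first statement.

The substitution $x=\xi^2$ gives $\int_0^1y\,dx=2\ln2-1$ and $\int_0^1W^k\,dx=\frac1{(k+1)(2k+1)}$. Since $(1-W+W^2/2)(1+W+W^2/2)\ge1$, we have
\[
e^{-y}\le\frac1{1+y+y^2/2}=\frac{(1-W)^2}{1-W+W^2/2}\le(1-W)^2\Big(1+W+\frac{W^2}2\Big)=1-W-\frac{W^2}2+\frac{W^4}2 .
\]
Hence $\int_0^1e^{-y}\,dx\le1-\frac16-\frac1{30}+\frac1{90}=\frac{73}{90}$, and the second statement follows.
\end{proof}

For an integer $H\ge2$ and $1\le i\le H+1$, put $x_i=\max\{i-1,1\}/H$, $W_i=W(x_i)$ and $y_i=y(x_i)$. Note that $W_{H+1}=0$ and $y_i\le y_1$. The function $f(y(x))$ is decreasing and integrable. So as $H\to\infty$, the average of $f(y_1),\dots,f(y_H)$ tends to its integral, and $W_1\to1$. Because $2c/c_0-1<1$, we can fix $H$ and $\varepsilon\in(0,1)$ with
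\begin{equation}\label{eq:eps}
\frac cH\sum_{i=1}^Hf(y_i)-W_1\le1-\varepsilon .
\end{equation}
Let $B=1+Hy_1$. The numbers $H$, $\varepsilon$ and $B$ depend only on $c$.

\paragraph{Construction of the instances.}
Let $T>H$, and let $M$ be a large integer.
\begin{itemize}
\item For $1\le u\le T$, the instance $P_u$ releases $\lceil M/v\rceil$ jobs at time $T-v$, for each $v=T,T-1,\dots,u$. All of them have deadline $T$.
\item For $H<u\le T$ and $1\le i\le H$, the instance $Q_{u,i}$ adds a second phase to $P_u$, with deadline $d=2T-u+H$. It releases $\lceil\frac{MH}u(W_k-W_{k+1})\rceil$ jobs at time $d-k$, for each $k=H,H-1,\dots,i$.
\end{itemize}
The second phase begins at time $2T-u\ge T$, and all spans are at most $2T$.

\begin{lemma}\label{lem:opt}
$\OPT(Q_{u,i})\le\frac Muf(y_i)+\frac{BM}{u^2}+4$.
\end{lemma}
\begin{proof}
Rent $\lceil Me^{-1-y_i}/u+BM/u^2\rceil+1$ \emph{early} machines at time $0$, and $\lceil My_i/u\rceil+1$ \emph{late} machines at time $T-u+H$. The early machines cover the whole first phase. The late machines cover its last $u-H$ slots and the whole second phase. The phases are disjoint, so we need only check intervals that start at a release time of a phase and end at its deadline.

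In the second phase, take $i\le k\le H$. As $x_{k+1}=k/H$, Lemma~\ref{lem:W} bounds the number of jobs in $[d-k,d)$ by
\[
\frac{MH}u(W_i-W_{k+1})+k\le\Big(\frac{My_i}u+1\Big)k .
\]
The late machines supply this many active units.

In the first phase, take $u\le v\le T$. The interval $[T-v,T)$ contains at most $M(\ln(v/u)+1/u)+v$ jobs. Its number of active units is at least
\[
v\Big(\frac{Me^{-1-y_i}}u+\frac{BM}{u^2}+1\Big)+(u-H)\frac{My_i}u\ge M\Big(e^{-1-y_i}\frac vu+y_i+\frac1u\Big)+v .
\]
This suffices, since $\ln a\le a-1$ at $a=e^{-1-y_i}v/u$ gives $\ln(v/u)\le e^{-1-y_i}v/u+y_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R_u$ be the expected number of rents that start at or before time $T-u$ on the instance $P_1$. This number is the same on $P_u$ and on each $Q_{u,i}$, since these instances agree with $P_1$ up to that time.

Fix $u>H$ and run the algorithm on $Q_{u,1}$. The rents counted by $R_u$ have all expired when the second phase begins. Up to and including time $d-i$, the input agrees with $Q_{u,i}$. So the expected number of active machines in slot $d-i$ is at most $c\cdot\OPT(Q_{u,i})+C-R_u$. The $H$ slots of the second phase must serve at least $MHW_1/u$ jobs. Averaging over $i$, and using Lemma~\ref{lem:opt} and~\eqref{eq:eps}, we obtain
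\[
R_u\le(1-\varepsilon)\frac Mu+\frac{cBM}{u^2}+4c+C\qquad(u>H).
\]
For $u\le H$ we use $R_u\le cM+C$, which holds because $\OPT(P_u)\le M$.

Finally, run the algorithm on $P_1$. In expectation, at most $R_u$ machines are active in slot $T-u$. All jobs must be served, so $M\sum_{u=1}^T1/u\le\sum_{u=1}^TR_u$. Divide by $M$ and let $M\to\infty$ with $T$ fixed. This gives
\[
\varepsilon\sum_{u=1}^T\frac1u\le cH+2cB,
\]
which is false for all sufficiently large $T$.
\end{proof}

\section{Conclusion and Future Work}

The optimal competitive ratio of Online Rent Minimization under unit-size jobs lies between $2.92$ and $4$, so the problem is strictly harder than Online Machine Minimization. For instances of span $O(T)$, with an additive constant allowed, the ratio lies between $2.92$ and $3.592$.

Its exact value remains open, and we see two concrete questions. First, can the additive term in Theorem~\ref{thm:heavy} be removed? The rounding in Algorithm~1 is free only when the prices are integers. Second, how much can be gained by iterating the lower bound? Our construction interrupts the input once, but the second phase could itself be interrupted by a third, and so on.

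\end{document}
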